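# Proving the $\sqrt\varepsilon$ test without pooling ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chikina, Frieze and Pegden showed that the first state of a stationary reversible Markov chain is an $\varepsilon$-outlier on its own trajectory with probability at most $\sqrt{2\varepsilon}$. We give a two-paragraph proof of this theorem. Earlier arguments pool the past and future of a state into one list, and then estimate the rank of the state in that list. We show that this stage can be dropped, so that the only events needed are the one in the theorem and its shifts and reversals in time.

Keeping the past and future apart has a further benefit. In a Supplement, on which the short proof does not depend, we use it to show that the constant $\sqrt2$ is not optimal, answering a question from the original paper.

## 1. Introduction

A $p$-value is often computed by comparing an observation with samples from the null distribution. When that distribution can only be explored with a Markov chain, the available samples are the states of a trajectory. Unless the chain mixes quickly, these states may reflect the starting point far more than the null distribution. Chikina, Frieze and Pegden [3] found that a trajectory started at the observation can be used all the same, at the price of a square root. They applied this to the Congressional districting of Pennsylvania.

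Their setting is a reversible Markov chain $\mathcal M$ with state space $\Sigma$, stationary distribution $\pi$, and labels $\omega:\Sigma\to\mathbb R$. The first entry of a list $\alpha_0,\dots,\alpha_k$ is called an *$\varepsilon$-outlier* in the list if
$$
\#\{i\in\{0,\dots,k\}:\alpha_i\le\alpha_0\}\le\varepsilon(k+1).
$$

> **The $\sqrt\varepsilon$ test.** Fix $k$, and run the chain for $k$ steps from a given state $\sigma_0$. If the label of $\sigma_0$ is an $\varepsilon$-outlier among the $k+1$ labels seen, reject the hypothesis $\sigma_0\sim\pi$ at level $\sqrt{2\varepsilon}$.

The test is justified by the main theorem of [3].

**Theorem 1.1.** *Let $X_0,X_1,\dots$ be a reversible Markov chain with real-valued labels, started from a stationary distribution $\pi$. For all $k\ge0$ and $\varepsilon\ge0$, the probability $p$ that $\omega(X_0)$ is an $\varepsilon$-outlier among $\omega(X_0),\dots,\omega(X_k)$ satisfies $p\le\sqrt{2\varepsilon}$.*

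The chain need not be irreducible, and labels may be tied.

The idea of our proof is to count the times at which the current state is an outlier both looking forward and looking backward. Each time has this property with probability at least $p^2$. But among $k+1$ consecutive times, the one of these with the highest label has all the others in view, so at most $2\varepsilon(k+1)$ of them can occur. Section 3 gives the details.

We know of two earlier routes to the theorem. The original proof [3] cuts a trajectory at each position $j$, and studies the conditional probability $\rho^k_{j,\ell}(\sigma)$ that at most $\ell$ other labels are as small as the $j$th. It combines a symmetry in $j$, monotonicity in $k$, and a product inequality passing from $\ell$ to $2\ell$. The Cauchy–Schwarz inequality, a count of low-ranking terms, and a conversion from $\ell$ to $\varepsilon$ finish the argument.

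The simplest route we have found in the literature is implicit in the work of Chikina, Frieze, Mattingly and Pegden [4]. They observe that the square of the conditional outlier probability is the probability of being an outlier on two independent trajectories. They then bound its mean in three stages:

1. An outlier on both trajectories is an outlier in the pooled list of $2k+1$ labels.
2. A low rank in the pooled list implies a low rank in each of the $k+1$ windows of length $k+1$ through the center.
3. By stationarity these windows can be moved to a common position, where the low-ranking terms are counted.

The last two stages prove their two-path theorem, a relative of the serial test of Besag and Clifford [2]. Harris [5] gives the corresponding bound for arbitrary stationary sequences. See [6] for a survey of tests of this kind, and [1] for recent bounds for parallel sampling.

Our proof shortens this line of argument and does not rest on a new probabilistic principle. The squaring step is from [3], in the symmetric form used in [4]. Looking at the largest member of a set is the standard way to count low-ranking terms, and the resulting bound on two-sided outliers could also be deduced from [4] or [5]. The simplification is to apply that device directly to the two one-sided conditions, which replaces all three stages above. No pooled list is formed, no windows of different lengths are compared, and $k$ and $\varepsilon$ never change.

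An example in [3] shows that the order $\sqrt\varepsilon$ is correct, and that paper asks whether the constant $\sqrt2$ can be lowered. The pooled count of [3] leaves no room for this, since it is an equality when the labels are distinct and $2\ell\le k$. The count of two-sided outliers does leave room. In the Supplement we show that $2\varepsilon$ can be replaced by $\frac{107}{54}\varepsilon$.

## 2. Definitions

A sequence $X_0,X_1,\dots$ of random elements of a measurable space $\Sigma$ is a *Markov chain* if it evolves by a fixed transition kernel. Thus, given $X_0,\dots,X_j$, the sequence $X_j,X_{j+1},\dots$ is distributed as the chain started at $X_j$. We call this the *Markov property*. Label functions are assumed measurable.

A distribution $\pi$ is *stationary* if $X_0\sim\pi$ implies $X_1\sim\pi$. The chain started from $\pi$ is *reversible* if every finite stretch of it has the same distribution when read backward. In this case, for $j\ge k$, the sequences
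$$
(X_0,\dots,X_k),\qquad (X_j,X_{j+1},\dots,X_{j+k}),\qquad (X_j,X_{j-1},\dots,X_{j-k})
$$
all have the same distribution.

## 3. Proof of Theorem 1.1

Let $A_j$ be the event that $\omega(X_j)$ is an $\varepsilon$-outlier among the labels of $X_j,X_{j+1},\dots,X_{j+k}$. For $j\ge k$, let $B_j$ be the same event for $X_j,X_{j-1},\dots,X_{j-k}$. Put $f(\sigma)=\Pr(A_0\mid X_0=\sigma)$, so that $p=\mathbf E f(X_0)$. Using in turn the Markov property, reversibility, and conditioning on $X_0$, we have
$$
\Pr(A_j\cap B_j)=\mathbf E\big[f(X_j)\mathbf 1_{B_j}\big]=\mathbf E\big[f(X_0)\mathbf 1_{A_0}\big]=\mathbf E\big[f(X_0)^2\big]\ge p^2. \tag{1}
$$

Let $S$ be the set of times $j\in\{k,\dots,2k\}$ at which $A_j$ and $B_j$ both occur. If $S$ is nonempty, choose $j\in S$ with the largest label. Every $i\in S$ has $|i-j|\le k$ and $\omega(X_i)\le\omega(X_j)$. So $A_j$ allows at most $\varepsilon(k+1)$ members $i\ge j$ of $S$, and $B_j$ allows at most $\varepsilon(k+1)$ members $i\le j$. Summing (1) over $j=k,\dots,2k$ now gives
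$$
(k+1)\,p^2\le\mathbf E|S|\le2\varepsilon(k+1). \qquad\blacksquare
$$

## References

[1] R. F. Barber and A. Ramdas, *Monte Carlo testing: non-asymptotic guarantees without joint exchangeability*, arXiv:2607.23010 (2026).

[2] J. Besag and P. Clifford, *Generalized Monte Carlo significance tests*, Biometrika 76 (1989), 633–642.

[3] M. Chikina, A. Frieze and W. Pegden, *Assessing significance in a Markov chain without mixing*, Proc. Natl. Acad. Sci. USA 114 (2017), 2860–2864; arXiv:1608.02014.

[4] M. Chikina, A. Frieze, J. Mattingly and W. Pegden, *Separating effect from significance in Markov chain tests*, Statistics and Public Policy 7 (2020), 101–114; arXiv:1904.04052.

[5] K. D. Harris, *A shift test for independence in generic time series*, arXiv:2012.06862 (2020).

[6] M. Howes, *Markov chain Monte Carlo significance tests*, arXiv:2310.04924 (2023).

---

# Supplement: Improving the constant

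## S1. A result with a constant below $\sqrt2$

The proof of Theorem 1.1 is complete as it stands. Here we take the count of two-sided outliers further. The gain is numerically small, and its purpose is to show that $\sqrt2$ is not the true constant.

**Theorem S1.** *Under the hypotheses of Theorem 1.1, $p\le\sqrt{\frac{107}{54}\,\varepsilon}$.*

Let $m=\lfloor\varepsilon(k+1)\rfloor$. We assume $m\ge1$, since otherwise $p=0$.

We may also assume that labels are almost surely distinct. To arrange this, attach an independent uniform variable to each step and use it to break ties. The enlarged chain is reversible, and $p$ can only increase. All our arguments use only the ordering of the labels.

By (1), the probability $q=\Pr(A_j\cap B_j)$ does not depend on $j$, and $p^2\le q$. The count in Section 3 includes the highest member of $S$ twice, so it actually gives
$$
(k+1)\,q\le2m-1. \tag{S1}
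$$
We obtain a second bound on $q$ from three independent runs out of a common state, as in the parallel test of Besag and Clifford [2]. We begin with a deterministic fact.

For a term in a list of distinct labels, let $l$ and $r$ be the numbers of smaller terms before and after it. Its *rank* is $l+r+1$. Set $t=\lfloor 2m/3\rfloor$. A term with rank in $(t,m]$ is *heavy* if $l\ge r$, and *light* otherwise. Heavy terms have weight $4/3$, light terms have weight $3/4$, and all other terms have weight $1$.

Now take three lists, with all labels distinct. Call a term *good* if $r<m$ and, for each of the other two lists, $l+N<m$, where $N$ is the number of smaller terms in that list.

**Observation S2.** *The total weight $W$ of the good terms is at most $\frac{53}{18}m-\frac32$.*

*Proof.* Let $R_i$ be the largest rank of a good term in list $i$, or $0$ if there is none. For $i\ne i'$ we have
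$$
R_i+R_{i'}\le2m-1.
$$
This is clear if neither list has a good term. Otherwise take the highest good term in the two lists, say in list $i$. It has $l+r+1=R_i$, and has $N\ge R_{i'}$ smaller terms in list $i'$. Since $l+N\le m-1$ and $r\le m-1$, the bound follows.

Next, at most one list contains a heavy good term. If two such terms lay in different lists, the higher would have $l\ge t/2$ and $N\ge t+1$. Since $3t\ge2m-2$, this would give $l+N\ge m$.

Number the lists so that lists 2 and 3 have no heavy good terms and $R_2\ge R_3$. Then $R_3\le m-1$. The good terms of list 1 weigh at most $R_1+(m-t)/3$. In list $i\in\{2,3\}$, each rank up to $R_i$ contributes at most $1$, and each rank in $(t,R_3]$ contributes at most $3/4$. The good terms there thus weigh at most $R_i-(R_3-t)/4$, a bound which also holds when $R_3\le t$. Adding up,
$$
W\le(R_1+R_2)+\frac{R_3}2+\frac m3+\frac t6\le 2m-1+\frac{m-1}2+\frac m3+\frac m9=\frac{53}{18}m-\frac32. \qquad\square
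$$

*Proof of Theorem S1.* Let $a=\lfloor k/2\rfloor$, and shift time so that the negative indices below are available. Consider the left, middle and right lists formed by the labels of
$$
(X_{-1},\dots,X_{-a}),\qquad(X_1,\dots,X_a),\qquad(X_{a+2},\dots,X_{2a+1}).
$$
For $1\le j\le a$, let $l_j,r_j,w_j$ be the counts and weight of $\omega(X_j)$ in the middle list. Let $w_j'$ be its weight when that list is reversed, and note that $w_jw_j'\ge1$. Let $N_j^-$ and $N_j^+$ count the labels smaller than $\omega(X_j)$ in the left and right lists.

All three lists lie within $k$ steps of $j$. Hence $A_j\cap B_j$ implies both of the events
$$
\{l_j+N_j^-<m,\ r_j<m\}\qquad\text{and}\qquad\{r_j+N_j^+<m,\ l_j<m\}.
$$
Given $X_0,\dots,X_{a+1}$, these events are independent. Call their conditional probabilities $U_j$ and $V_j$. Then
$$
aq\le\sum_{j=1}^a\mathbf E[U_jV_j]\le\frac12\sum_{j=1}^a\mathbf E\big[w_jU_j^2+w_j'V_j^2\big]=\sum_{j=1}^a\mathbf E\big[w_jU_j^2\big]. \tag{S2}
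$$
The second inequality is the arithmetic–geometric mean inequality. The equality follows from the time reversal $i\mapsto a+1-i$.

Given $X_0,\dots,X_{a+1}$, the left list is the list of labels of an $a$-step run of the chain from $X_0$. So $U_j^2$ is the conditional probability that $\omega(X_j)$ is good when the middle list is joined by two independent such runs. Given $X_0$ alone, these three lists are independent and identically distributed. The right side of (S2) is therefore $\frac13\mathbf EW$.

Since $2a\ge k-1$, Observation S2 gives $(k-1)q\le\frac{53}{27}m-1$. As $q\le1$, it follows that
$$
(k+1)\,q\le\frac{53}{27}m+1.
$$
Averaging this with (S1), we conclude that
$$
p^2\le q\le\frac{107}{54}\cdot\frac m{k+1}\le\frac{107}{54}\,\varepsilon. \qquad\blacksquare
$$

We have not determined the best constant. In particular, we do not know whether $p\le\sqrt\varepsilon$ always holds.
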